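\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\newtheorem*{thmA}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\LC}{LC}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On entropy of exact maps on Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all values of the topological entropy of exact maps on a non-degenerate Peano continuum $X$ other than a tree. If $X$ contains both a free arc and a nonempty open set with only countably many local cut points, then every exact map of $X$ has infinite entropy. In all remaining cases, each $0<\alpha\le\infty$ is the entropy of an exact map of $X$ with dense periodic points. In particular, we prove the conjecture of \v{S}pitalsk\'y that every totally regular continuum which is not a tree carries exactly Devaney chaotic maps of arbitrarily small entropy. It also follows that attaching an arc to a disc raises the infimum of the entropies of exact maps from zero to infinity.
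\end{abstract}

\maketitle

\section{Introduction}

The topological entropy $h(f)$ of a map $f\colon X\to X$ is constrained by the mixing properties of $f$ and by the topology of $X$. For instance, suppose that $f$ is \emph{exact}, that is, each nonempty open set is mapped onto $X$ by some iterate of $f$. Then $h(f)>0$, unless $X$ is a point. If $X$ is a tree with $n$ endpoints, then transitivity alone gives $h(f)\ge\log(2)/n$, see \cite{ABLM}. This paper deals with the following problem, which is in the spirit of Katok's flexibility programme \cite{EK}: \emph{For a given continuum $X$, which numbers are entropies of exact maps of $X$?}

Peano continua, that is, locally connected continua, are the natural setting for this problem. Following Kwietniak and Misiurewicz \cite{KM}, we call an exact map with dense periodic points \emph{exactly Devaney chaotic}. Karasov\'a and Vejnar \cite{KV}, extending a construction of Agronsky and Ceder \cite{AC}, proved that every Peano continuum $X$ carries such a map. Let $I(X)$ be the infimum of the entropies of exactly Devaney chaotic maps of $X$.

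The closest earlier results on $I(X)$ are due to \v{S}pitalsk\'y. They concern \emph{totally regular} continua, which are the continua having finite length in some compatible metric. These are Peano continua, and they include all graphs and dendrites. It is shown in \cite{Sp1} that $I(X)<\infty$ for every non-degenerate totally regular $X$, and that $I(X)=0$ if such an $X$ contains a non-disconnecting free arc or arbitrarily large generalized stars. The same paper states the following conjecture.
\begin{quote}
If a non-degenerate totally regular continuum $X$ is not a tree, then $I(X)=0$.
\end{quote}
For dendrites and transitive maps, the question goes back to Baldwin \cite{Baldwin}. In \cite{Sp2} the conjecture was confirmed for dendrites in which no subtree contains all free arcs, and for completely regular continua. Kwietniak, Oprocha and Tomaszewski \cite{KOT} noted that on the Gehman dendrite this approach gives exact maps of every positive entropy, and they proved the corresponding statement for mixing maps which are not exact.

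Much less has been known for general Peano continua. Karasov\'a, Kowalewski and Oprocha \cite{KKO1} constructed mixing maps on all of them and asked about the infimum of the entropy on a given Peano continuum. In \cite{KKO2} they showed that on manifolds, graphs and related spaces a typical chain transitive map is exact and has infinite entropy.

We solve the problem for exact maps on all Peano continua other than trees. The answer involves an obstruction which does not occur among totally regular continua.

\begin{thmA}[Theorem \ref{thm:main} below]
Let $X$ be a non-degenerate Peano continuum which is not a tree.
\begin{enumerate}
\item If $X$ contains a free arc, and some nonempty open subset of $X$ contains only countably many local cut points, then every exact map of $X$ has infinite entropy.
\item Otherwise, for each $\alpha\in(0,\infty]$ there is an exactly Devaney chaotic map $f\colon X\to X$ with $h(f)=\alpha$.
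\end{enumerate}
\end{thmA}

The second case covers all compact connected manifolds of dimension at least two, the Hilbert cube, the Sierpi\'nski carpet and the Menger curve. Each of these spaces falls under the first case once an arc is attached to it by an endpoint. A compact connected polyhedron of dimension at least two carries an exact map of finite entropy if and only if each of its edges lies in a triangle.

The proof of the second part is built on the main idea of \cite{KOT}. There, the entropy is carried by infinitely many \emph{floors} whose entropies approach $\alpha$ from below. All slopes stay strictly below $e^\alpha$, and the gap is spent on small \emph{exits} which make the map mixing. The upper bound for the entropy then comes from the Lipschitz constant and the Hausdorff dimension. We use exits for a different purpose, namely to make a map of a circle or a star factor through a prescribed continuum. When $X$ has no free arc, we replace length by an atomic measure and use the gap in the same way.

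Several other ingredients have precedents. Factorisation through an interval is used in \cite{Sp1,KKO1}. A sequence of branches which shrink to a fixed point and are shifted by the map appears in \cite{HM,BFK}. Modifying maps which are locally constant on a dense set is the technique of \cite{KV}. The proof of the first part counts preimages, as in \cite{MP}, and is related to the theorems of Bobok and Nitecki on maps with large fibres \cite{Bobok,BN}.

By the Main Theorem and the results quoted above, trees are the only Peano continua with $0<I(X)<\infty$. Since $I(X)$ is finite for totally regular continua, the conjecture of \v{S}pitalsk\'y is true.

\section{Preliminaries}

\subsection{Peano continua}

All maps are continuous, and finite sets count as countable. A \emph{continuum} is a nonempty compact connected metric space. A \emph{path} is a map defined on a compact interval. An arc in $X$ is \emph{free} if removing its endpoints leaves an open subset of $X$. If $X$ has no free arc, then every arc in $X$ is nowhere dense. A point $x$ is a \emph{local cut point} if $W\setminus\{x\}$ is disconnected for some connected open set $W\ni x$. A countable indexed family of points or sets \emph{converges to} $p$ if every neighbourhood of $p$ contains all but finitely many of its members.

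We use the following classical facts freely; see \cite[Chapters V, VIII and IX]{Nadler}.

\begin{theorem}\label{thm:peano}
Let $Z$ be a Peano continuum.
\begin{enumerate}
\item\label{p:arcs} Connected open subsets of $Z$ are arcwise connected. For every $\epsilon>0$ there is $\delta>0$ such that distinct points at distance less than $\delta$ are joined by an arc of diameter less than $\epsilon$.
\item For any $a,b\in Z$ there is a path from $a$ to $b$ whose image is $Z$.
\item Each point of $Z$ has arbitrarily small neighbourhoods which are Peano continua. Continuous images and connected finite unions of Peano continua are Peano continua.
\item A subcontinuum of $Z$ with finite boundary is a Peano continuum.
\item\label{p:tree} If $Z$ is non-degenerate and is not a tree, then $Z\setminus\{x\}$ is connected for infinitely many $x\in Z$.
\end{enumerate}
\end{theorem}

From now on $X$ is a non-degenerate Peano continuum. We need substitutes for a free arc and for a terminal edge of a tree.

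\begin{definition}
Let $Q\subseteq X$ be the image of a path $\beta$, and let $v\colon Q\to[0,1]$ be a surjective map such that $v\circ\beta$ is nondecreasing and $v^{-1}(0)$ is a single point $a$. We call $Q$ a \emph{twig} if $Q\setminus\{a\}$ is open in $X$. We call $Q$ a \emph{string} if $v^{-1}(1)$ is a single point $b$ and $Q^\circ=Q\setminus\{a,b\}$ is open in $X$.
\end{definition}

In both cases each fibre of $v$ has the form $\beta([r,r'])$, and its boundary in $X$ is contained in $\{\beta(r),\beta(r')\}$. The next lemma is based on the classical theory of separating points, see \cite{Whyburn}.

\begin{lemma}\label{lem:string}
An open set $U\subseteq X$ with uncountably many local cut points contains a string.
\end{lemma}

\begin{proof}
Take a countable family of Peano continua in $U$ which contains a neighbourhood base at every point of $U$, and fix a countable dense subset in each of them. A local cut point in $U$ lies in the interior of some member of the family and separates in it two points of the chosen dense set. Hence there are a Peano continuum $Z\subseteq U$ and points $a,b\in Z$ such that uncountably many points of $\interior Z$ separate $a$ from $b$ in $Z$.

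The points separating $a$ from $b$ in $Z$, together with $a$ and $b$, form the intersection of all arcs from $a$ to $b$ in $Z$. This set is compact, so we can find a Cantor set $C\subseteq\interior Z$ of points separating $a$ from $b$. Fix an arc $J\subseteq Z$ from $a$ to $b$. Then $C\subseteq J$. Let $v\colon J\to[0,1]$ be a nondecreasing surjection which is constant on each component of $J\setminus C$.

Let $W$ be a component of $Z\setminus C$. Its boundary $\partial_Z W$ is a nonempty subset of $C$. No point $c\in C$ lies in $J$ strictly between two points $c'<c''$ of $\partial_Z W$, since otherwise the connected set $[a,c']\cup W\cup[c'',b]$ would avoid $c$. So $\partial_Z W$ has at most two points, $v$ is constant on it, and $\overline W$ is a Peano continuum. If $\diam W>4\epsilon$, then some point of $W$ is at distance at least $\epsilon$ from $\partial_Z W$. In this case $W$ contains a ball of $Z$ of radius $\delta$, with $\delta$ as in Theorem \ref{thm:peano}\eqref{p:arcs}. Thus, for each $\epsilon>0$, only finitely many components have diameter greater than $4\epsilon$.

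Extend $v$ to each $W$ by its value on $\partial_Z W$. This agrees with $v$ on $J\cap W$. Next, take a parametrisation of $J$ and, for each $W$, insert into it a loop with image $\overline W$ at a point of $\partial_Z W$. Since the diameters of the components tend to zero, we obtain a continuous function $v$ on $Z$ and a path $\beta$ onto $Z$ such that $v\circ\beta$ is nondecreasing. In particular, all but countably many fibres of $v$ are singletons.

The boundary of $Z$ in $X$ is compact and misses $C$, and $v$ is locally constant off $C$. So $v$ takes finitely many values on this boundary. Choose $0<t<t'<1$ with singleton fibres such that $[t,t']$ contains none of these values. Then $v^{-1}([t,t'])$, with $v$ rescaled, is a string.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Assume that $X$ is not a tree and that every nonempty open subset of $X$ contains a string. Then at least one of the following holds:
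\begin{enumerate}
\item[(a)] there is a string $Q$ such that $X\setminus Q^\circ$ is connected;
\item[(b)] there is an infinite sequence of pairwise disjoint twigs converging to a point.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails, and let $Q$ be a string with ends $a,b$. Each component of $X\setminus Q^\circ$ meets the boundary of this set. So there are exactly two components $X_a\ni a$ and $X_b\ni b$, and they are Peano continua. Extending $v$ by $1$, and $\beta$ by a loop onto $X_b$, we see that $Q\cup X_b$ is a twig. By symmetry, so is $Q\cup X_a$.

Let $X\setminus\{x\}$ be connected, and let $U\ne X$ be an open neighbourhood of $x$. Cover $X\setminus U$ by finitely many continua missing $x$, and join them by arcs in $X\setminus\{x\}$. This gives a continuum $K\supseteq X\setminus U$ with $x\notin K$. Take a string $Q\subseteq X\setminus K$. Then $K$ lies in $X_a$ or in $X_b$, so one of the two twigs above is contained in $U$. By Theorem \ref{thm:peano}\eqref{p:tree}, we can apply this to infinitely many pairwise disjoint sets $U$ converging to a point.
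\end{proof}

\subsection{Notions from topological dynamics}

Let $f$ be a self-map of a compact metric space, and let $\cU$ be a finite open cover. An \emph{$n$-box} is a product of $n$ members of $\cU$. Let $N_n(f,\cU)$ be the least number of $n$-boxes needed to cover all sequences $(x,f(x),\ldots,f^{n-1}(x))$, and put
\[
h(f,\cU)=\inf_{n\ge1}\frac1n\log N_n(f,\cU).
\]
Then $h(f)=\lim_k h(f,\cU_k)$ whenever the meshes of the covers $\cU_k$ tend to zero. We refer to \cite[Chapter 7]{Walters} for this, for the equivalent definition by $(n,\delta)$-separated sets, and for the formula $h(f^n)=nh(f)$.

If $C_1,\ldots,C_M$ are pairwise disjoint compact sets and each finite word over $\{1,\ldots,M\}$ is the itinerary of some point, then $h(f)\ge\log M$. This applies, in particular, when each $f(C_i)$ contains all the sets $C_j$.

We call $f$ a \emph{factor} of $F$ if $f\circ g=g\circ F$ for a surjective map $g$. Then $h(f)\le h(F)$, and $f$ inherits exactness and density of periodic points from $F$.

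\begin{theorem}[{\cite[Corollary 2.2]{Misiurewicz}}]\label{thm:lip}
If $F$ is an $L$-Lipschitz self-map of a compact metric space $Y$, where $L>1$, then $h(F)\le\dim_H(Y)\log L$. Here $\dim_H$ is the Hausdorff dimension.
\end{theorem}

\begin{theorem}[{\cite[Theorem C]{DSS}}]\label{thm:dss}
A transitive non-minimal map of a compact metric space containing a free arc has dense periodic points.
\end{theorem}

\subsection{Markov maps of circles and stars}\label{sec:markov}

Let $Y$ be either a circle with a distinguished point $o$, or a star made of countably many arcs with a common endpoint $o$. We assume that $Y$ has finite total length and carries the shortest path metric. Then $\dim_H(Y)=1$. We write $|\cdot|$ for length.

Let $P\subseteq Y$ be a countably infinite closed set containing $o$ and all endpoints of $Y$. The closures of the components of $Y\setminus P$ are called \emph{$P$-basic intervals}. Fix $1<s<\lambda\le\infty$.

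\begin{definition}
A pair $(F,P)$, where $F\colon Y\to Y$, is \emph{admissible} if:
\begin{itemize}
\item $F(o)=o$, $F(P)\subseteq P$, and $P$ is contained in $D(F)=\bigcup_{n\ge0}F^{-n}(o)$;
\item $F$ maps each $P$-basic interval homeomorphically onto an arc, multiplying all lengths by a constant (the \emph{slope}) which belongs to $(s,\lambda)$;
\item each $P$-basic interval is mapped onto $Y$ by some iterate of $F$.
\end{itemize}
A map $F'\colon Y\to Y$ \emph{dominates} $(F,P)$ if $F'=F$ on $P$ and $F'(I)\supseteq F(I)$ for every $P$-basic interval $I$.
\end{definition}

\begin{lemma}\label{lem:markov}
Let $(F,P)$ be admissible.
\begin{enumerate}
\item\label{m:dom} If $F'$ dominates $(F,P)$, then $(F')^n(I)\supseteq F^n(I)$ for every $P$-basic interval $I$ and every $n\ge1$.
\item The map $F$ is exact and has countable fibres, and $D(F)$ is dense.
\item\label{m:lip} If $\lambda<\infty$, then $F$ is $\lambda$-Lipschitz.
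\end{enumerate}
\end{lemma}

\begin{proof}
The arc $F(I)$ has its endpoints in $P$. So each $F^n(I)$ is a union of basic intervals and points of $P$, and (1) follows by induction.

The fibres are countable because $F$ is injective on basic intervals. Hence the closed set $F^{-n}(P)\subseteq D(F)$ is countable. Let $C$ be a component of its complement. The sets $C,F(C),\ldots,F^n(C)$ miss $P$. Therefore $F^n$ maps $\overline C$ homeomorphically onto a basic interval, and $|C|\le s^{-n}|Y|$. Any nonempty open set contains such a set $\overline C$ when $n$ is large. This proves (2).

Since $P$ is countable, $|F(J)|\le\lambda|J|$ for every arc $J\subseteq Y$, which gives (3).
\end{proof}

By \emph{enlarging} $P$ we mean adding to it the orbits of finitely many points of $D(F)$. This adds finitely many points, and by the lemma the pair stays admissible. In this way we can make all basic intervals as short as we wish.

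\section{Main Theorem}

We first describe the argument informally. In the situation of the first part, an iterate of an exact map sends an open set with few local cut points over the free arc. All but countably many points of the arc then have infinitely many preimages. Exactness provides a horseshoe in the arc, and the horseshoe contains a compact invariant set avoiding all exceptional points. This set has infinite entropy.

For the second part there are two cases. Suppose first that every nonempty open set has uncountably many local cut points. We look for a circle or a star $Y$ and for maps $\pi\colon X\to Y$ and $g\colon Y\to X$, with $g$ onto, such that $\pi\circ g$ is exact and has entropy $\alpha$. Then $f=g\circ\pi$ is the required map. We start with a Markov map of $Y$ with slopes below $e^\alpha$ and with floors whose entropies approach $\alpha$. It factors through $X$, except that $g$ has jumps, which come from the parts of $X$ collapsed by $\pi$. To break up a jump, we let $\pi$ fold a small string onto a short arc of $Y$. This inserts finitely many short exits into the Markov map, and the slopes stay below $e^\alpha$. In the limit no jumps remain.

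Suppose next that $X$ has no free arc. Here we approximate $f$ by set-valued maps which send certain marked points onto continua, and under which all other points eventually fall on one fixed point. Each marked point has a weight, and its image weighs less than $e^\alpha$ times that weight. This replaces the bound on slopes. We alternately cut the continua into small pieces and add light marked points, which serve as exits from prescribed open sets. Since arcs are nowhere dense, the marked points can be kept away from the arcs needed for continuity. For this reason these arcs create no entropy.

\begin{theorem}\label{thm:main}
Let $X$ be a non-degenerate Peano continuum which is not a tree.
\begin{enumerate}
\item\label{main:1} If $X$ has a free arc and a nonempty open subset with only countably many local cut points, then $h(f)=\infty$ for every exact map $f\colon X\to X$.
\item\label{main:2} If every nonempty open subset of $X$ has uncountably many local cut points, or if $X$ has no free arc, then for every $\alpha\in(0,\infty]$ there is an exact map $f\colon X\to X$ with dense periodic points and $h(f)=\alpha$.
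\end{enumerate}
\end{theorem}

\begin{proof}
Step \ref{step:obstruction} proves \eqref{main:1}. Step \ref{step:sequences} fixes the parameters for \eqref{main:2}. Its two cases are treated in Steps \ref{step:G}--\ref{step:limit1} and Steps \ref{step:scheme}--\ref{step:limit2}, respectively.

\begin{step}\label{step:obstruction}
Construction of a subsystem with infinite entropy.
\end{step}

Let $f$ be exact, and let $U$ be a nonempty open set with countably many local cut points. Let $J$ be a free arc without its endpoints. We identify $J$ with an open interval of reals. Fix disjoint arcs $J_0,J_1\subseteq J$ and an iterate $\psi$ of $f$ such that
\[
\psi(U)=\psi(J_0)=\psi(J_1)=X.
\]
On the open set $\psi^{-1}(J)$ we regard $\psi$ as a real function. Let $D\subseteq J$ consist of its values at points of local extremum (not necessarily strict) and at local cut points lying in $U$. Each local extreme value is the maximum or the minimum of $\psi$ on a member of a countable base. Hence $D$ is countable.

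\begin{claim}\label{claim:fibres}
For every $y\in J\setminus D$ and $M\ge1$ there are pairwise disjoint compact sets $C_1,\ldots,C_M\subseteq X$ such that each $\psi(C_r)$ is a neighbourhood of $y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:fibres}]
Let $x\in U\cap\psi^{-1}(y)$, and let $W\subseteq U\cap\psi^{-1}(J)$ be any connected open neighbourhood of $x$. Since $y\notin D$, the function $\psi|_W$ takes values on both sides of $y$. Thus $\psi(W)$ is a neighbourhood of $y$. Moreover, $W\setminus\{x\}$ is connected, so it contains another preimage of $y$. The nonempty set $U\cap\psi^{-1}(y)$ therefore has no isolated points and is infinite. Take disjoint compact neighbourhoods of $M$ of its points.
\end{proof}

\begin{claim}\label{claim:infinite}
We have $h(f)=\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:infinite}]
A point whose $\psi^2$-orbit stays in $J_0\cup J_1$ has an itinerary in the one-sided shift on two symbols. Every sequence occurs as an itinerary, because $\psi^2(J_i)=X$. This shift contains uncountably many pairwise disjoint minimal subshifts, for example the Sturmian ones. Choose one of them, $\Sigma$, which contains no itinerary of a point of $D$. The set $\Lambda$ of points with itinerary in $\Sigma$ is nonempty and compact, and $\psi^2(\Lambda)\subseteq\Lambda\subseteq J\setminus D$.

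Fix $M\ge1$. For $y\in\Lambda$, take the sets $C_r$ from Claim \ref{claim:fibres}. For each $i\in\{0,1\}$, the $M$ compact sets $J_i\cap\psi^{-1}(C_r)$ are pairwise disjoint, and their $\psi^2$-images contain a common neighbourhood of $y$. Finitely many of these neighbourhoods cover $\Lambda$. Hence there is $\delta>0$ such that every point of $\Lambda$ has, in each of $J_0$ and $J_1$, $M$ preimages under $\psi^2$ at mutual distances greater than $\delta$. The shift maps $\Sigma$ onto itself, so for at least one of the two arcs these preimages belong to $\Lambda$.

Taking such preimages $n$ times in succession, we get an $(n,\delta)$-separated set for $\psi^2$ with $M^n$ points. So $h(\psi^2)\ge\log M$ for every $M$.
\end{proof}

This proves \eqref{main:1}.

\begin{step}\label{step:sequences}
Choice of the parameters.
\end{step}

Fix $\alpha\in(0,\infty]$, put $\lambda=e^\alpha\in(1,\infty]$, and fix $s\in(1,\lambda)$. Choose positive numbers $w_0=1,w_1,w_2,\ldots$ such that the ratios $w_j/w_{j+1}$ lie in $(s,\lambda)$ and tend to $\lambda$. Put
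\[
t_j=\sum_{i\ge j}w_i\quad(j\ge0),\qquad M_j=\left\lceil\frac{1}{j^2w_j}\right\rceil\quad(j\ge1).
\]
Since $\frac1j\log(1/w_j)\to\alpha$, we have
\begin{equation}\label{eq:growth}
\lim_{j\to\infty}\frac{\log M_j}{j}=\alpha.
\end{equation}
Moreover, $t_j\le\frac{s}{s-1}w_j$ and $M_jw_j\le j^{-2}+w_j$. So we can fix $N\ge1$ with
\begin{equation}\label{eq:N}
2\sum_{j\ge N}M_jt_j<\min\{1,\lambda-s\}.
\end{equation}

\begin{step}\label{step:G}
Construction of an auxiliary map $G\colon Y\to Y$.
\end{step}

In Steps \ref{step:G}--\ref{step:limit1} we assume that every nonempty open subset of $X$ has uncountably many local cut points. By Lemma \ref{lem:string}, every such set contains a string, so Lemma \ref{lem:dichotomy} applies. Fix one of its alternatives that holds.

In case (a), let $Y=\mathbb{R}/t_0\mathbb{Z}$ and $o=0$. Put $E_j=[t_{j+1},t_j]$ for $j\ge0$ and $H_j=[0,t_j]$ for $j\ge1$, with the usual orientation. In case (b), let $Y$ be the star with centre $o$ and arms $E_j$ of length $w_j$, where $j\ge0$, oriented away from $o$. Put $H_j=E_j$. In both cases $|E_j|=w_j$, and $H_j$ is an arc starting at $o$ such that $E_j\subseteq H_j$ and $|H_j|\le t_j$.

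Let $G$ fix $o$ and map each $E_{j+1}$ linearly onto $E_j$, preserving orientation. On $E_0$, let $G$ travel with constant speed along the following route. It starts at $o$, makes $M'$ round trips along $H_N$, and then makes $M_j$ round trips along $H_j$ for $j=N+1,N+2,\ldots$ in turn. The terminal point of $E_0$ goes to $o$. Here $M'\ge M_N$ is the least integer for which the route is longer than $s$. By \eqref{eq:N}, the length of the route, which is the slope of $G$ on $E_0$, belongs to $(s,\lambda)$. Each round trip along $H_j$ occupies two adjacent subarcs of $E_0$, which we call the outward and the return \emph{lap over $H_j$}.

Let $V$ consist of $o$ and the endpoints of all arcs $E_j$ and of all laps. We call the $V$-basic intervals \emph{edges}. The set $V$ is closed and $G$-invariant, and it is contained in $D(G)$. The image of every edge contains some $E_j$, and $G^j(E_j)=E_0$. Furthermore, $G(E_0)$ contains $o$ and all $E_j$ with $j\ge N$, so $G^{N+1}(E_0)=Y$. Thus $(G,V)$ is admissible.

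\begin{claim}\label{claim:floors}
If $F$ dominates $(G,V)$, then $h(F)\ge\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:floors}]
Let $j>N$. The $j$-th floor consists of the $M_j$ outward laps over $H_j$. These are pairwise disjoint subarcs of $E_0$. By Lemma \ref{lem:markov}\eqref{m:dom}, the image of each of them under $F^{j+1}$ contains $E_0$. Hence $h(F)\ge\log(M_j)/(j+1)$, and we apply \eqref{eq:growth}.
\end{proof}

\begin{step}\label{step:models}
Construction of models.
\end{step}

A \emph{model} is a tuple $(F,P,\pi,\gamma,m)$ such that:
\begin{itemize}
\item[(M1)] $(F,P)$ is admissible, $V\subseteq P$, and $P\setminus V$ is finite;
\item[(M2)] $\gamma\colon Y\to X$ is onto, and every fibre of $\pi\colon X\to Y$ has countable boundary;
\item[(M3)] $m\colon Y\to Y$ fixes each point of $V$ and maps each edge onto itself monotonically (not necessarily injectively);
\item[(M4)] $F\circ m=\pi\circ\gamma$.
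\end{itemize}
The jumps mentioned in the outline are the fibres of $m$ on which $\gamma$ is not constant.

\begin{claim}\label{claim:first-model}
There is a model with $F=G$ and $P=V$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:first-model}]
It is enough to find $\pi$ and $\gamma$ satisfying (M2) such that, on each edge $I$, the path $\pi\circ\gamma$ runs monotonically along $G(I)$ and agrees with $G$ at the endpoints. Indeed, we then put $m=(G|_I)^{-1}\circ\pi\circ\gamma$ on $I$ and let $m$ be the identity on $V$. This map is continuous because the lengths of the edges tend to zero.

In case (a), let $Q$ be the string given by Lemma \ref{lem:dichotomy}, with data $v,\beta,a,b$. Put $\pi=t_0v \bmod t_0$ on $Q$, and $\pi=o$ elsewhere. The fibres of $\pi$ have finite boundaries. Let $\eta\colon[0,1]\to X$ be $\beta$ followed by a path from $b$ to $a$ onto the Peano continuum $X\setminus Q^\circ$. Then $\eta$ is onto, and $\pi\circ\eta$ goes monotonically once around $Y$. Choose $1=r_0>r_1>\cdots$ with $\pi(\eta(r_j))=t_j$ for $j\ge1$. On $E_{j+1}$, let $\gamma$ follow $\eta|_{[r_{j+1},r_j]}$. On an outward or return lap over $H_j$, let it follow $\eta|_{[0,r_j]}$ forwards or backwards, respectively. Put $\gamma(o)=a$. The sets $\eta([0,r_j])$ converge to $a$, so $\gamma$ is continuous and onto.

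In case (b), let $Q_0,Q_1,\ldots$ be pairwise disjoint twigs converging to $z$, with data $v_j,\beta_j,a_j$. Collapsing each $Q_j$ to $a_j$ retracts $X$ onto
\[
Z=X\setminus\bigcup_{j\ge0}(Q_j\setminus\{a_j\}).
\]
So $Z$ is a Peano continuum, and it contains $z$. Put $\pi=o$ on $Z$. For $x\in Q_j$, let $\pi(x)$ be the point of $E_j$ at distance $w_jv_j(x)$ from $o$. The boundary of $Z$ is contained in $\{z,a_0,a_1,\ldots\}$, and the other fibres of $\pi$ have finite boundaries. Let $\eta_j$ be a path in $Z$ from $z$ to $a_j$ followed by $\beta_j$, chosen so that the images of the paths $\eta_j$ converge to $z$. On $E_{j+1}$, let $\gamma$ follow $\eta_j$. On the laps over $H_j$, let it follow $\eta_j$ forwards or backwards, except that on the very first lap it begins with a loop at $z$ whose image is $Z$. Send the terminal point of $E_0$ to $z$. Again $\gamma$ is continuous and onto.
\end{proof}

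\begin{claim}\label{claim:exit}
Let $(F,P,\pi,\gamma,m)$ be a model. Let $K$ be a subarc of an edge on which $m$ is constant and $\gamma$ is not. Then there is a model $(F',P',\pi',\gamma',m')$ such that $P\subseteq P'$, the map $F'$ dominates $(F,P)$, and $m'$ is not constant on $K$. The four new maps can be chosen arbitrarily close to the old ones in the uniform metric.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:exit}]
Fix $\delta>0$. Enlarge $P$ so that all basic intervals and their $F$-images have diameter less than $\delta$. By (M4), the map $\pi$ takes a single value $y$ on $\gamma(K)$. We make three preparatory changes of the model, keeping the notation, and then we insert the exits.

\emph{Moving $y$ into $P$.} Suppose that $y\notin P$. Let $\sigma$ be a homeomorphism of $Y$ which is the identity outside the basic interval containing $y$ and satisfies $\sigma(y)\in D(F)$. For each basic interval $I$, it maps the arc $F(I)$ onto itself and fixes its endpoints. So we can define a homeomorphism $\tilde\sigma$ of $Y$ as $(F|_I)^{-1}\circ\sigma\circ F|_I$ on each $I$ and as the identity on $P$. Then $F\circ\tilde\sigma=\sigma\circ F$. Replace $\pi$, $m$ and $y$ by $\sigma\circ\pi$, $\tilde\sigma\circ m$ and $\sigma(y)$. We still have a model, and the maps have moved by less than $\delta$. After enlarging $P$, we have $y\in P$.

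\emph{Making $\gamma$ cross a string.} The non-degenerate continuum $\gamma(K)$ is uncountable, while the closed set $\partial\pi^{-1}(y)\cup\gamma(V)$ is countable. Hence there are a non-endpoint $r$ of $K$ and a connected open set $W$ of diameter less than $\delta$ such that
\[
\gamma(r)\in W\subseteq\pi^{-1}(y)\setminus\gamma(V).
\]
Take a string $Q\subseteq W$, with data $v,\beta,a,b$. Insert into $\gamma$ at $r$ a loop in $W$ which contains $\beta$ as a subpath. To make room for it, reparametrise $\gamma$ on a small subarc of $K$ which is mapped into $W$.

The components of $\gamma^{-1}(Q^\circ)$ are open intervals inside edges, and $\gamma$ sends their endpoints to $\{a,b\}$. By uniform continuity, and since $|Y|<\infty$, only finitely many components have their two endpoints sent to different points. Denote the closures of these components by $C_1,\ldots,C_q$. At least one of them lies in $K$. On each $C_i$, replace $\gamma$ by $\beta$ or its reverse. On every other component, replace $\gamma$ by its common value at the endpoints.

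The oscillations of the old map on the components tend to zero, so the new map $\gamma$ is continuous. It is still onto. Wherever $\gamma$ has changed, both the old and the new value lie in $W$. So $\gamma$ has moved by less than $\delta$, and (M4) still holds. Since $m(C_i)$ is a connected subset of the countable set $F^{-1}(y)$, it is a single point $x_i\in D(F)$. Enlarge $P$ so that it contains $x_1,\ldots,x_q$.

\emph{Choosing a short arc at $y$.} For $x\in V$ put $\hat x=x$. For $x\in P\setminus V$, let $\hat x$ be the first point of $m^{-1}(x)$ in the oriented edge containing $x$. To a basic interval $I=[x,x']$ we assign the subarc $\hat I=[\hat x,\hat x']$ of the same edge. These subarcs tile each edge, and $m(\hat I)=I$. As $m$ is constant on $C_i$, no point $\hat x$ is an inner point of $C_i$. Thus $C_i$ lies in exactly one $\hat I$, and then $x_i$ is an endpoint of $I$. We call the finitely many basic intervals obtained in this way \emph{active}.

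We shall find an arc $H$ from $y$ to a point $y'\in P$ such that $|H|<\delta$ and
\begin{equation}\label{eq:gap}
|F(I)|+2q|H|<\lambda|I|\qquad\text{for every active }I.
\end{equation}
Since all slopes are less than $\lambda$, these inequalities hold for every sufficiently short $H$. We only have to put $y'$ into $P$ without subdividing an active interval. If $y=o$, we take $H=H_j$ with $j$ large.

Let $y\ne o$. The orbit of $y$ is finite and ends at $o$, so $y$ is not periodic. Therefore this orbit contains no $x_i$. Before defining the active intervals, enlarge $P$ so that no basic interval meets both this orbit and $\{x_1,\ldots,x_q\}$. Then the union $T$ of the active intervals misses the orbit of $y$. Take a sufficiently short arc $L$ starting at $y$. By exactness, there is a least $n\ge0$ such that $F^n(L)$ meets $T$. The connected set $F^n(L)$ contains $F^n(y)\notin T$. So there is $y'\in L\setminus\{y\}$ with $F^n(y')\in\partial T\subseteq P$. The orbit of $y'$ meets $T$ only at points of $P$. Adding this orbit to $P$ changes neither the active intervals $I$ nor their arcs $\hat I$. We let $H$ be the subarc of $L$ from $y$ to $y'$.

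\emph{Inserting the exits.} Put $\gamma'=\gamma$. Let $\pi'=\pi$ outside $Q$. For $x\in Q$, let $\pi'(x)$ be the point of $H$ whose distance from $y$ along $H$ is
\[
|H|\cdot\bigl(1-|2v(x)-1|\bigr).
\]
The map $\pi'$ is continuous, because $\pi'(a)=\pi'(b)=y$. Each of its fibres meets $Q$ in at most two fibres of $v$, so (M2) holds.

The maps $\pi'\circ\gamma$ and $\pi\circ\gamma$ differ only on the arcs $C_i$. On each $C_i$, the former makes one round trip along $H$, monotonically in each direction. Thus, for an active $I$, the path $\pi'\circ\gamma|_{\hat I}$ consists of one monotone run along $F(I)$, preceded or followed by at most $q$ round trips along $H$. Let $F'|_I$ be the parametrisation of this path with constant speed. Let $m'|_{\hat I}\colon\hat I\to I$ be the monotone surjection given by its normalised arc length. Elsewhere put $F'=F$ and $m'=m$. Then (M3) and (M4) hold, and $F'$ dominates $(F,P)$. The map $m'$ is not constant on any $C_i$, so it is not constant on $K$.

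Let $P'$ be $P$ together with the finitely many points which divide the active intervals into the separate runs along $H$ and $F(I)$. The map $F'$ sends these points to $y$ or $y'$, so $F'(P')\subseteq P$ and $P'\subseteq D(F')$. The slopes have not decreased, and by \eqref{eq:gap} they are less than $\lambda$. The $F'$-image of every $P'$-basic interval contains a $P$-basic interval, which an iterate of $F'$ maps onto $Y$ by Lemma \ref{lem:markov}\eqref{m:dom}. This gives (M1). In total, each of the four maps has moved by at most $2\delta$.
\end{proof}

\begin{step}\label{step:limit1}
Construction of $f$ from models.
\end{step}

Fix a countable dense subset of $Y$. List all subarcs of edges with endpoints in this set as $K_1,K_2,\ldots$, each one infinitely often. Starting from the model of Claim \ref{claim:first-model}, we define models $(F_k,P_k,\pi_k,\gamma_k,m_k)$ for $k\ge0$. At stage $k\ge1$ we apply Claim \ref{claim:exit} to $K_k$, provided that its hypotheses hold. Then we enlarge the Markov set so that all basic intervals are shorter than $1/k$.

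We make the successive changes so small that the four sequences of maps converge uniformly, say to $F$, $\pi$, $\gamma$ and $m$, and that $m$ is not constant on $K_k$ whenever $m_k$ is not. The limits satisfy (M3) and (M4), and $\gamma$ is onto.

\begin{claim}\label{claim:F}
The map $F$ is exact, has dense periodic points, and satisfies $h(F)=\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:F}]
For $l\ge k$, each $P_k$-basic interval is a finite union of $P_l$-basic intervals. By induction, $F_l$ dominates $(F_k,P_k)$. By compactness, so does $F$. Hence every $P_k$-basic interval is mapped onto $Y$ by an iterate of $F$. Every nonempty open set contains such an interval for some $k$, so $F$ is exact. Since $F(o)=o$, Theorem \ref{thm:dss} gives dense periodic points.

Claim \ref{claim:floors} yields $h(F)\ge\alpha$. If $\alpha<\infty$, then $F$ is $\lambda$-Lipschitz by Lemma \ref{lem:markov}\eqref{m:lip}, and Theorem \ref{thm:lip} yields $h(F)\le\alpha$.
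\end{proof}

Suppose that $\gamma$ is not constant on a subarc of an edge. Then it is not constant on some listed arc $K$ inside this subarc, and neither is $\gamma_{k-1}$ for all large $k$. Take such a $k$ with $K_k=K$. By construction, $m_k$ is not constant on $K$, and so $m$ is not constant on $K$.

Each non-degenerate fibre of $m$ is a subarc of an edge, or a union of such subarcs with a common point of $V$. It follows that $\gamma$ is constant on the fibres of $m$. Since $m$ is a quotient map, $\gamma=g\circ m$ for a surjective map $g\colon Y\to X$. By (M4) we have $F=\pi\circ g$, and in particular $\pi$ is onto. Put $f=g\circ\pi$. Then
\[
f\circ g=g\circ F\qquad\text{and}\qquad F\circ\pi=\pi\circ f.
\]
So each of the maps $f$ and $F$ is a factor of the other. By Claim \ref{claim:F}, the map $f$ has the required properties.

\begin{step}\label{step:scheme}
Construction of an auxiliary set-valued map.
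\end{step}

For the rest of the proof we assume that $X$ has no free arc. We keep only the notation of Step \ref{step:sequences}. Fix $p\in X$.

Suppose that we are given a set $A\subseteq X$ of \emph{marked points} and a set $K_a\subseteq X$ for each $a\in A$. A \emph{chain of length $n\ge1$} is a sequence $(x_0,\ldots,x_n)$ such that $x_i\in A$ and $x_{i+1}\in K_{x_i}$ for all $i<n$. It is \emph{closed} if $x_n=x_0$. A marked point $a$ is \emph{full} if there is $n$ such that every point of $X$ is the last term of a chain of length $n$ starting at $a$. For a map $\varphi$, let $\LC(\varphi)$ be the open set of points near which $\varphi$ is constant.

A \emph{scheme} consists of a map $\varphi\colon X\to X$, a countably infinite set $A$, Peano continua $K_a\subseteq X$ for $a\in A$, and a finite measure $\mu$ carried by $A$, such that:
\begin{itemize}
\item[(S1)] $\varphi(X)$ is nowhere dense, $\LC(\varphi)$ is dense, and some iterate of $\varphi$ is constant with value $p$;
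\item[(S2)] $A\subseteq\LC(\varphi)\setminus\varphi(X)$, both the points $a\in A$ and the sets $K_a$ converge to $p$, and for all $a\in A$ we have $\varphi(a)\in K_a$ and $A\cap\partial K_a=\emptyset$;
\item[(S3)] $\mu(a)>0$ and $\mu(K_a)<\lambda\mu(a)$ for all $a\in A$;
\item[(S4)] there are infinitely many full points $a$ with $p\in K_a$.
\end{itemize}
Note that $\varphi(p)=p$, so $p\notin A$. The \emph{relation} of the scheme is the closed set
\[
R=\{(x,\varphi(x)):x\in X\}\cup\bigcup_{a\in A}\bigl(\{a\}\times K_a\bigr)\subseteq X\times X.
\]

We now build the initial scheme. Consider the symbols $c_j$, where $j\ge0$, and $d_{j,i}$, where $j\ge N$ and $1\le i\le M_j$. For the symbols $a$, choose pairwise disjoint Peano continua $B_a\subseteq X\setminus\{p\}$ which have nonempty interiors and converge to $p$. Join $p$ to each $B_a$ by an arc $T_a$, so that these arcs also converge to $p$. Their union $T$ is closed and nowhere dense. Put $L_a=B_a\cup T_a$.

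Pick an interior point in each of $B_{c_0},\ldots,B_{c_{N-1}}$. Cover $X\setminus\bigcup_{j<N}\interior B_{c_j}$ by finitely many Peano continua missing these $N$ points, and connect them by finitely many arcs. The result is a Peano continuum $Z\ni p$. Since arcs are nowhere dense, $Z\cup T$ contains none of the sets $\interior B_{c_j}$ with $j<N$. Identify each symbol $a$ with a point of $(\interior B_a)\setminus T$, choosing $c_0,\ldots,c_{N-1}$ outside $Z$. Let $A$ be the set of these points. Then $L_a\cap A=\{a\}$, and all marked points other than $c_0,\ldots,c_{N-1}$ lie in $\interior Z$. Put
\[
\varphi\equiv p,\qquad K_{c_0}=Z,\qquad K_{c_{j+1}}=L_{c_j},\qquad K_{d_{j,i}}=L_{c_j},\qquad\mu(c_j)=\mu(d_{j,i})=w_j.
\]
Conditions (S1) and (S2) hold by construction. Condition (S3) follows from $w_j<\lambda w_{j+1}$ and from the inequality $\mu(Z)=\sum_{j\ge N}(M_j+1)w_j<1$, which is a consequence of \eqref{eq:N}. For $0\le i\le N$, the sequence $(c_0,c_{N+i},c_{N+i-1},\ldots,c_i)$ is a chain of length $N+1$, and $X=K_{c_0}\cup\cdots\cup K_{c_N}$. So $c_0$ is full, hence every $c_j$ is full, and (S4) holds.

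The next claim takes over the role of Theorem \ref{thm:lip}.

\begin{claim}\label{claim:upper}
Assume that $\alpha<\infty$. Let $R$ be the relation of any scheme, let $\cU$ be a finite open cover of $X$, and let $\epsilon>0$. Then $R$ has a neighbourhood in $X\times X$ such that $h(f,\cU)<\alpha+\epsilon$ for every map $f$ whose graph lies in this neighbourhood.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:upper}]
For $b\in A$, let $\nu_j(b)$ be the number of chains of length $j$ ending at $b$, with $\nu_0(b)=1$. By (S3),
\[
\sum_{b\in A}\nu_{j+1}(b)\mu(b)=\sum_{a\in A}\nu_j(a)\mu(K_a)\le\lambda\sum_{a\in A}\nu_j(a)\mu(a).
\]
Therefore
\begin{equation}\label{eq:chains}
\nu_j(b)\le\lambda^j\mu(X)/\mu(b).
\end{equation}

Fix $U\in\cU$ containing $p$, and $q\ge1$ with $\varphi^q\equiv p$. The set $A\setminus U$ is finite. Let $\Omega_n$ be the compact set of sequences $(x_0,\ldots,x_{n-1})$ whose consecutive pairs belong to $R$. For such a sequence, let $k$ be the first index with $x_k\notin A$, or $k=n$ if there is none. As $\varphi(X)$ misses $A$, the terms from $x_k$ on form an orbit of $\varphi$. So $x_i=p$ for $i\ge k+q$. Let $j$ be the last index less than $k$ with $x_j\notin U$, if there is one. Apart from $x_0,\ldots,x_j$ and $x_k,\ldots,x_{k+q-1}$, all terms lie in $U$.

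Thus an $n$-box containing the sequence can be specified by $k$, by the possibly empty initial part $(x_0,\ldots,x_j)$, and by at most $q$ members of $\cU$. By \eqref{eq:chains}, the set $\Omega_n$ is covered by at most
\[
(n+1)\,(\#\cU)^q\Bigl(1+\sum_{j<n}\ \sum_{b\in A\setminus U}\nu_j(b)\Bigr)\le C(n+1)\lambda^n
\]
boxes, where $C$ does not depend on $n$. Fix $n$ for which this is less than $e^{n(\alpha+\epsilon)}$. The boxes are open. By compactness, they also cover all sequences whose consecutive pairs lie in a sufficiently small neighbourhood of $R$. If the graph of $f$ lies in this neighbourhood, then $N_n(f,\cU)<e^{n(\alpha+\epsilon)}$.
\end{proof}

\begin{step}\label{step:modify}
Two modifications of a scheme.
\end{step}

Fix a scheme with relation $R$, and a neighbourhood $\Gamma$ of $R$.

\begin{claim}\label{claim:split}
Let $c\in A$ and $\delta>0$. There is a scheme with relation contained in $\Gamma$, obtained by replacing each $a\in A$ by finitely many \emph{children} lying in any prescribed neighbourhood of $a$, such that:
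\begin{enumerate}
\item each $a\ne c$ has one child, whose continuum is $K_a$;
\item the continua of the children of $c$ have diameter less than $\delta$;
\item\label{split:lift} for every chain $(x_0,\ldots,x_n)$ there are children $x_i'$ of $x_i$, where $i<n$, such that $(x_0',\ldots,x_{n-1}',x_n)$ is a chain of the new scheme; if $x_n=x_0$, then so is $(x_0',\ldots,x_{n-1}',x_0')$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:split}]
We first write $K_c$ as a union of Peano continua $Z_1,\ldots,Z_r$ of diameter less than $\delta$, so that each point of $A\cap K_c$ lies in exactly one of them. In this paragraph, neighbourhoods and interiors are relative to $K_c$. The set $S=(A\cup\{p\})\cap K_c$ is compact. If $p\in K_c$, take a Peano neighbourhood $B$ of $p$ of diameter less than $\delta/3$; otherwise put $B=\emptyset$. The set $S\setminus\interior B$ is finite. Give its points pairwise disjoint Peano neighbourhoods of diameter less than $\delta/3$, and merge with $B$ those which meet $B$. We get pairwise disjoint Peano continua of diameter less than $\delta$ whose interiors cover $S$. The complement of these interiors is compact, and we cover it by finitely many small Peano subcontinua of $K_c$ which miss $S$.

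By (S2), the marked points in $K_c$ are interior points of $K_c$ in $X$. Hence $A$ misses the boundary in $X$ of each $Z_i$. For $1\le i\le r$, let $\tau_i\colon[0,1]\to K_c$ be an injective or constant path from $\varphi(c)$ to a point of $Z_i$. The union $T'$ of the images of these paths is closed and nowhere dense.

Choose pairwise disjoint open balls $W_a$ around the points $a\in A$ which converge to $p$ and lie in the prescribed neighbourhoods. We take them so small that:
\begin{itemize}
\item $\varphi$ is constant on $W_a$, $W_a\cap\varphi(X)=\emptyset$, and $W_a\times K_a\subseteq\Gamma$;
\item each of the continua $K_b$, for $b\in A$, and $Z_1,\ldots,Z_r$ either contains $W_a$ or misses it.
\end{itemize}
The last requirement can be met because these continua form a family which is locally finite at $a$, and $a$ lies on none of their boundaries. For $a\ne c$, choose a child $a'\in W_a\setminus T'$ and give it the continuum $K_a$. Choose distinct children $z_1,\ldots,z_r\in W_c\setminus T'$ of $c$, and give $z_i$ the continuum $Z_i$.

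Take functions $\psi_i\colon X\to[0,1]$ with pairwise disjoint closed supports contained in $W_c\setminus T'$, such that $\psi_i=1$ near $z_i$. Let $\kappa\colon[0,1]\to[0,1]$ be the Cantor function. Put $\varphi'=\tau_i\circ\kappa\circ\psi_i$ on the support of $\psi_i$, and $\varphi'=\varphi$ elsewhere. This map is continuous. On a connected open set, $\psi_i$ is either constant or takes a value near which $\kappa$ is constant. So $\LC(\varphi')$ is dense. Furthermore, $\varphi'(X)\subseteq\varphi(X)\cup T'$, and on this set $\varphi'=\varphi$. Hence an iterate of $\varphi'$ is constant with value $p$. This proves (S1), and (S2) follows from the choice of the balls and the children.

Since $\sum_i\mu(Z_i)=\mu(K_c)<\lambda\mu(c)$, there are positive numbers $\mu'(z_i)$ with sum $\mu(c)$ such that $\mu(Z_i)<\lambda\mu'(z_i)$. Put $\mu'(a')=\mu(a)$ for $a\ne c$. The measures $\mu$ and $\mu'$ agree on all the continua $K_b$ and $Z_i$, so (S3) holds. The new relation is contained in $R\cup\bigcup_a(W_a\times K_a)\subseteq\Gamma$.

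For \eqref{split:lift}, let $x_i'$ be a child of $x_i$ whose continuum contains $x_{i+1}$. If $x_{i+1}\in A$, then this continuum contains $W_{x_{i+1}}$, and hence all children of $x_{i+1}$. This gives both chains. In particular, the child of a full point $a\ne c$ is full, which proves (S4).
\end{proof}

\begin{claim}\label{claim:add}
Let $U\subseteq X$ be nonempty and open. By adding finitely many marked points, and changing nothing else, we can obtain a scheme with relation contained in $\Gamma$ in which one of the new points is full and belongs to $U$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:add}]
Take $\delta>0$ such that $\Gamma$ contains every pair $(x,y)$ with $y$ at distance less than $2\delta$ from $\varphi(x)$. The set
\[
W=\LC(\varphi)\setminus\Bigl(\varphi(X)\cup A\cup\bigcup_{a\in A}\partial K_a\Bigr)
\]
is open and dense. Choose $u_0\in U\cap W$, and let $n\ge1$ be the least integer with $\varphi^n(u_0)=p$. The points $\varphi^i(u_0)$, for $1\le i<n$, are distinct and lie outside the closed set $A\cup\{p,u_0\}$.

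Let $C_n$ be a Peano neighbourhood of $p$ relative to the Peano continuum $\varphi(X)$. Working backwards, choose Peano neighbourhoods $C_i$ of $\varphi^i(u_0)$ in $X$, for $1\le i<n$, which are pairwise disjoint, miss $A\cup\{p,u_0\}$, and satisfy $\varphi(C_i)\subseteq C_{i+1}$. We take all the sets $C_1,\ldots,C_n$ of diameter less than $\delta$. Pick $u_i\in W\cap\interior C_i$ for $1\le i<n$.

The new marked points are $u_0,\ldots,u_{n-1}$, and we give each of them the same mass $\theta>0$. Only finitely many of the sets $K_a$ contain a new point. So, for small $\theta$, condition (S3) remains true for all $a\in A$. Fix such a $\theta$. The sets $K_a$ converge to $p$ and $\mu(p)=0$. Hence, by (S4), there is a full point $e\in A$ such that $p\in K_e$, $\diam K_e<\delta$, $\mu(K_e)<\theta$, and $K_e$ contains no new point. Put
\[
K_{u_i}=C_{i+1}\quad(0\le i<n-1),\qquad K_{u_{n-1}}=C_n\cup K_e.
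\]
Each $K_{u_i}$ is a Peano continuum which contains $\varphi(u_i)$ and has diameter less than $2\delta$. So the new relation lies in $\Gamma$. For $i<n-1$, the only marked point in $K_{u_i}$ is its interior point $u_{i+1}$. The set $C_n\subseteq\varphi(X)$ contains no marked points. This gives (S2), and it shows that each $K_{u_i}$ has mass at most $\theta<\lambda\theta$. Conditions (S1) and (S4) are not affected. Finally, $u_{n-1}$ is full because $K_{u_{n-1}}\supseteq K_e$, and therefore $u_0$ is full.
\end{proof}

\begin{step}\label{step:limit2}
Construction of $f$ from schemes.
\end{step}

Let $U_1,U_2,\ldots$ be a base of nonempty open subsets of $X$. Let $\cU_1,\cU_2,\ldots$ be finite open covers with meshes tending to zero. We define schemes with relations $R_k$, together with closed neighbourhoods $\Gamma_k$ of $R_k$. Each marked point $a$ also carries an open set $O(a)\ni a$. We begin with the initial scheme of Step \ref{step:scheme}, with $\Gamma_0=X\times X$ and $O(a)=\interior B_a$.

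At stage $k\ge1$, we first use Claim \ref{claim:add} to add a full point $u\in U_k$. We put $O(u)=U_k$, and $O(a)=X$ for the other new points $a$. Only finitely many of the continua have diameter at least $1/k$. We apply Claim \ref{claim:split} with $\delta=1/k$ to each of them in turn. The children of a point $a$ are always chosen in $O(a)$, and they inherit this set. Throughout, we keep the relation inside $\interior\Gamma_{k-1}$.

All vertical sections of the resulting relation $R_k$ have diameter less than $1/k$. By compactness, the same is true of any sufficiently small closed neighbourhood $\Gamma_k\subseteq\Gamma_{k-1}$ of $R_k$. If $\alpha<\infty$, we also take $\Gamma_k$ inside the neighbourhood given by Claim \ref{claim:upper} for $\cU_k$ and $\epsilon=1/k$.

The closed set $\bigcap_k\Gamma_k$ has exactly one point in each vertical section. So it is the graph of a continuous map $f\colon X\to X$.

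\begin{claim}\label{claim:trace}
If $(x_0,\ldots,x_n)$ is a chain of one of the schemes in the construction, then there is $x\in X$ such that $f^i(x)\in\overline{O(x_i)}$ for $i<n$ and $f^n(x)=x_n$. If the chain is closed, then the last condition can be replaced by $f^n(x)=x$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:trace}]
By Claim \ref{claim:split}\eqref{split:lift}, every later scheme has a chain of length $n$ which ends at $x_n$ and whose $i$-th term lies in $O(x_i)$ for $i<n$. Pass to a convergent subsequence of these chains. Consecutive pairs of terms of the limit belong to every $\Gamma_k$, so the limit is a piece of an orbit of $f$. The same argument applies to closed chains.
\end{proof}

\begin{claim}\label{claim:f}
The map $f$ is exact, has dense periodic points, and satisfies $h(f)=\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:f}]
Let $u\in U_k$ be the full point added at stage $k$. For some $n$, chains of length $n$ lead from $u$ to every point of $X$, including $u$ itself. By Claim \ref{claim:trace}, we have $f^n(\overline{U_k})=X$, and $\overline{U_k}$ contains a periodic point. Every nonempty open set contains some $\overline{U_k}$. So $f$ is exact and has dense periodic points.

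Let $j\ge N$ and $1\le i,i'\le M_j$. In the initial scheme, $(d_{j,i},c_j,c_{j-1},\ldots,c_0,d_{j,i'})$ is a chain of length $j+2$. Apply Claim \ref{claim:trace} to concatenations of such chains. It shows that every finite word is an itinerary of $f^{j+2}$ with respect to the $M_j$ pairwise disjoint compact sets $B_{d_{j,i}}$. Thus $h(f)\ge\log(M_j)/(j+2)$, and \eqref{eq:growth} gives $h(f)\ge\alpha$.

If $\alpha<\infty$, then the choice of $\Gamma_k$ gives $h(f,\cU_k)<\alpha+1/k$ for every $k$. Hence $h(f)\le\alpha$.
\end{proof}

Both cases of \eqref{main:2} are now established, and the theorem follows.
\end{proof}

\end{document}
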